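\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ko}{\mathsf{k}}
\newcommand{\bc}{\mathcal{B}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title[Minimal distances for cyclic class groups]{On the minimal distances of Krull monoids with cyclic class group: the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a cyclic group of order $n\ge 2000$, Plagne and Schmid gave a formula for the minimal distances of size at least $n/10$. We prove that, for every $n$, their formula describes all minimal distances greater than $\sqrt{n+1}-2$. This is optimal, since the formula fails at $\sqrt{n+1}-2$ for infinitely many $n$. For almost all $n$ it remains valid down to $n^{1/3+\varepsilon}$. We also prove a structure theorem for the subsets with minimal distance at least $\sqrt n-1$, which is a complete classification when $n$ is a prime power.
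\end{abstract}

\maketitle

\section{Introduction}

An element of a Krull monoid, for instance a non-zero integer of a number field, can have factorizations into irreducibles of different lengths. The monoid is half-factorial if this never happens. Following Chapman and Smith \cite{CS}, it is $d$-congruence half-factorial if any two factorization lengths of one element are congruent modulo $d$. If the monoid is not half-factorial, then the largest such $d$ is its minimal distance, that is, the least gap between two factorization lengths of one element.

The minimal distance depends only on the set of classes that contain prime divisors. As this set runs through the subsets of a finite abelian group $G$, one obtains the set of minimal distances $\Delta^\ast(G)$. The same set supplies the differences in the Structure Theorem for Sets of Lengths \cite[Chapter 4]{GHK}, and it is a main tool for recovering class groups from sets of lengths (see \cite{Z} for recent work). There are two basic problems.
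\begin{itemize}
\item The direct problem is to determine the elements of $\Delta^\ast(G)$.
\item The inverse problem is to describe the subsets of $G$ that have a given minimal distance.
\end{itemize}
We treat both problems for finite cyclic groups.

\section{Overview of results and methods}

Throughout, $G$ is a cyclic group of order $n$. The minimal distance of a two-element set was computed by Geroldinger \cite{G} and by Chang, Chapman and Smith \cite{CCS}. Geroldinger and Hamidoune \cite{GH} found the two largest elements of $\Delta^\ast(G)$; for arbitrary finite abelian groups the largest one is due to Geroldinger and Zhong \cite{GZ}.

The strongest results known to us for cyclic groups are those of Plagne and Schmid \cite{PS}. For $N\in\N$, let $I(N)$ consist of the numbers $\gcd(D,Dc_1/t)$, where $c_1,c_2,t\in\N$, the number $D=(N-c_1-c_2)/(c_1c_2)$ is a positive integer, and $t\mid\gcd(N,Dc_1)$. Their main theorem \cite[Theorem 7.3]{PS} says that, for $n\ge2000$, the sets $\Delta^\ast(G)$ and
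\[
E(n)=\bigcup_{N\mid n}I(N)
\]
have the same elements of size at least $n/10$. For prime powers they reach $(2n^2)^{1/3}$ \cite[Theorem 7.2]{PS}. They leave open how far the description extends, and they suggest that further divisors of the numbers $D$ might appear. Our main result settles this.

\begin{theorem}\label{thm_direct}
For every $n\in\N$ we have $E(n)\subset\Delta^\ast(G)$ and
\[
\Delta^\ast(G)\cap\N_{>\sqrt{n+1}-2}=E(n)\cap\N_{>\sqrt{n+1}-2}.
\]
The bound is optimal: if $d\ge4$ is even and $n=(d+1)(d+3)$, then $d=\sqrt{n+1}-2$ lies in $\Delta^\ast(G)$ but not in $E(n)$.
\end{theorem}

The set $E(n)$ has a simpler description (Lemma \ref{lem_E}):
\begin{equation}\label{eq_E}
E(n)=\N\cap\Bigl\{\frac{n-u-v}{Q}\colon Q,u,v\in\N,\ \lcm(u,v)\mid Q\mid(u+v)\lcm(u,v)\Bigr\}.
\end{equation}

The inverse problem is solved in \cite{PS} for minimal distances at least $n/5$ when $n\ge250$, and at least $(2n^2)^{1/3}$ when $n$ is prime. As explained in \cite[Section 2]{PS}, an explicit list for all $n$ down to any bound $o(n)$ would have to contain a classification of the half-factorial subsets of all finite cyclic groups. We determine the structure of the sets up to one condition of this kind, called splittability. For prime powers this condition is automatic.

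\begin{theorem}\label{thm_inverse}
Let $d\ge\max\{2,\sqrt n-1\}$ be an integer, and let $G_0\subset G$ be non-half-factorial.
\begin{enumerate}
\item We have $d\mid\min\Delta(G_0)$ if and only if $G_0$ has a splittable polarization (Definition \ref{def_pol}). In this case $\min\Delta(G_0)$ is given by \eqref{eq_formula}.
\item If $n$ is a prime power, then $d\mid\min\Delta(G_0)$ if and only if there are a generator $e$ of $G$ and $x,y\in\N$ such that $m=(dxy+x+y)/\gcd(x,y)$ divides $n$ and $G_0$ is contained in
\begin{equation}\label{eq_S}
\{e_t\colon m\mid t\}\cup\{e_t\colon t\mid\gcd(x,y)\}\cup\{(1+dy)e_t\colon m\mid t\mid dxy+x+y\}.
\end{equation}
Here $t$ runs through the divisors of $n$, and $e_t=(n/t)e$.
\end{enumerate}
For every $d\ge2$, assertion \textup{(1)} fails for $n=(d+1)^2+1$.
\end{theorem}

The orders responsible for the threshold in Theorem \ref{thm_direct} are rare.

\begin{theorem}\label{thm_aa}
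Let $0<\varepsilon<1/6$. For all but $O_\varepsilon(X^{1-2\varepsilon})$ integers $n\le X$, the sets $\Delta^\ast(G)$ and $E(n)$ have the same elements of size at least $n^{1/3+\varepsilon}$.
\end{theorem}

We do not claim that the exponent $1/3$ is optimal.

The method is to regard the factorization length modulo $d$ as a homomorphism on the lattice of relations of $G_0$. This gives a congruence linking the three pairs in any triple (Section \ref{sec_aux}). With it we show that the non-half-factorial pairs form a complete bipartite graph and that two explicit linear forms compute the length modulo $d$, unless $(n,d)$ satisfies one of four arithmetic conditions (Section \ref{sec_pair}). Sets governed by two such forms are studied in Section \ref{sec_pol}. The theorems are proved in Section \ref{sec_main}, and Section \ref{sec_app} translates them to Krull monoids.

\section{Preliminaries}

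\subsection{Zero-sum sequences}
We follow \cite{GHK}. Let $G_0\subset G$. We identify a sequence over $G_0$ with its vector of multiplicities in $\Z^{G_0}$, and write $[g]$ for the basis vector of $g$. The zero-sum sequences form a monoid $\bc(G_0)$, whose atoms are the minimal zero-sum sequences. One such atom is $U_g=g^{\ord g}$. The atoms generate the lattice
\[
\Lambda(G_0)=\ker(\Z^{G_0}\to G).
\]
Let $\Delta(G_0)$ be the set of distances of $\bc(G_0)$, with the convention $\min\emptyset=0$. Then $\Delta^\ast(G)$ is the set of non-zero values of $\min\Delta(G_0)$.

We have $\min\Delta(G_0)=\gcd\Delta(G_0)$ by \cite[Proposition 1.4.4]{GHK}. Hence $\bc(G_0)$ is $d$-congruence half-factorial if and only if $d\mid\min\Delta(G_0)$. We then say that $G_0$ is \emph{$d$-CHF}. This property passes to subsets. It means that there is a homomorphism
\[
\ell\colon\Lambda(G_0)\to\Z/d\Z
\]
sending each atom to $1$.

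\subsection{Weights}
A \emph{weight} is a map $G_0\to\Q$, extended linearly to $\Z^{G_0}$. An example is the cross number, given by $\ko(g)=1/\ord g$. A weight is \emph{integral} if it maps $\Lambda(G_0)$ to $\Z$; equivalently, it induces a character $\langle G_0\rangle\to\Q/\Z$. It is a \emph{$d$-weight} if it maps each atom into $1+d\Z$. In that case it is integral, $G_0$ is $d$-CHF, and the weight is congruent to $\ell$ modulo $d$ on $\Lambda(G_0)$.

\subsection{Admissible pairs}
From now on $d\in\N$ is fixed. For $x,y\in\N$ let
\[
m(x,y)=\frac{dxy+x+y}{\gcd(x,y)}=\lcm(x,y)\Bigl(d+\frac1x+\frac1y\Bigr)\ge d\max\{x,y\}+2.
\]
We call $(x,y)$ \emph{admissible} if $m(x,y)\mid n$. In this case we put
\begin{equation}\label{eq_Q}
Q=Q(x,y)=\frac{n}{m(x,y)}\lcm(x,y),\quad\text{so that}\quad n=dQ+\frac Qx+\frac Qy.
\end{equation}

\begin{lemma}\label{lem_E}
We have $d\in E(n)$ if and only if there is an admissible pair $(x,y)$ with $\gcd(x,y)\mid n$. Moreover, \eqref{eq_E} holds.
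\end{lemma}

\begin{proof}
Let $(x,y)=(kc,kb)$ be admissible, with $\gcd(b,c)=1$ and $k\mid n$. Put $m=m(x,y)=dkbc+b+c$ and $s=\gcd(k,m)$. Take $N=km/s$, which divides $n$, together with $c_1=kb/s$, $c_2=kc/s$ and $t=k$. Then $D=ds$ and $Dc_1/t=db$. Since $b$ is coprime to $m$, we get $d\in I(N)$.

Conversely, let $d=\gcd(D,Dc_1/t)\in I(N)$ with $N\mid n$. Put $j=D/d$, $x=jc_2$ and $y=jc_1$. Then $dxy+x+y=jN$, so $m(x,y)=N/\gcd(c_1,c_2)$ divides $n$. Also $y/t$ is an integer coprime to $j$. As $\gcd(x,y)$ divides both $jN$ and $(y/t)N$, it divides $N$.

Finally, suppose $n=dQ+u+v$ with $u,v\mid Q$, and let $(x,y)=(Q/u,Q/v)$. Then $m(x,y)=n/\gcd(u,v)$, so $(x,y)$ is admissible. By \eqref{eq_Q}, every admissible pair arises in this way. The number $\gcd(x,y)=Q/\lcm(u,v)$ divides $n$ if and only if it divides $u+v$. This gives \eqref{eq_E}.
\end{proof}

\section{Some auxiliary results}\label{sec_aux}

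We rely on the following result; see \cite{G}, \cite[Theorem 2.1]{CCS} and \cite[Lemma 6.8.5]{GHK}.

\begin{theorem}\label{thm_cf}
Let $e$ have order $t$, and let $a\in[2,t-1]$ be coprime to $t$. Let $t/a=[c_0,D_1,c_1,\dots,D_s,c_s]$ be the continued fraction expansion of odd length. Then
\[
\min\Delta(\{e,ae\})=\gcd(D_1,\dots,D_s)=\gcd\Bigl\{\frac{i+aj}{t}-1\colon e^i(ae)^j\text{ is an atom}\Bigr\}.
\]
\end{theorem}

Let $g,h\in G$ and $t=\gcd(\ord g,\ord h)$. The elements $g'=(\ord g/t)g$ and $h'=(\ord h/t)h$ both generate $\langle g\rangle\cap\langle h\rangle$. Define $a(g,h)\in[1,t]$ by $h'=a(g,h)g'$, and put
\[
r(g,h)=\frac{\ord h}{t}[h]-a(g,h)\frac{\ord g}{t}[g]\in\Lambda(\{g,h\}).
\]

\begin{lemma}\label{lem_gen}
The lattice $\Lambda(G_0)$ is generated by the $U_g$ and the $r(g,h)$ with $g,h\in G_0$. Consequently, if $G_0$ is $d$-CHF, then a weight that is a $d$-weight on each subset with at most two elements is a $d$-weight on $G_0$.
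\end{lemma}

\begin{proof}
Let $\sum z_g[g]\in\Lambda(G_0)$ and $h\in G_0$. The subgroup lattice of a cyclic group is distributive, so $z_hh\in\sum_{g\ne h}(\langle g\rangle\cap\langle h\rangle)$. Hence we can remove the $h$-coordinate by subtracting multiples of $U_h$ and of the $r(g,h)$. Induction on $|G_0|$ gives the first claim. A weight as in the second claim is integral and congruent to $\ell$ on these generators, and thus on $\Lambda(G_0)$.
\end{proof}

\begin{lemma}\label{lem_pair}
Let $\{g,h\}$ be $d$-CHF, and let $t=\gcd(\ord g,\ord h)$.
\begin{enumerate}
\item We have $a(g,h)=1+d\eta(g,h)$ with $\eta(g,h)\in\N_0$. The weight $g\mapsto1/\ord g$, $h\mapsto a(g,h)/\ord h$ is a $d$-weight. In particular, $\ell(r(g,h))=0$.
\item The set $\{g,h\}$ is half-factorial if and only if $\eta(g,h)=0$, and then all its atoms have cross number $1$.
\item If $t/a(g,h)$ has a continued fraction expansion of length $3$, then $x=\eta(h,g)$ and $y=\eta(g,h)$ satisfy $m(x,y)\mid t$.
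\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $g\ne h$. Let $a=a(g,h)$. The zero-sum sequences are the $g^{i\ord g/t}h^{j\ord h/t}$ with $t\mid i+aj$. If $a=1$, the atoms are those with $i+j=t$, and they have cross number $1$. Otherwise the monoid is isomorphic to $\bc(\{g',ag'\})$, and Theorem \ref{thm_cf} applies with $s\ge1$. This proves (1) and (2).

In (3) we can write $t/a=[c,dj,b]$. Then $a=1+djb$ and $t=djbc+b+c$. As $(1+djb)(1+djc)=1+djt$, we obtain $y=jb$ and $x=jc$. Therefore $m(x,y)=t/\gcd(b,c)$.
\end{proof}

\begin{lemma}\label{lem_cocycle}
Let $G_0$ be $d$-CHF, let $g_1,g_2,g_3\in G_0$ be not necessarily distinct, and let $t$ divide their orders. Then the numbers $y_{ij}=\eta(g_i,g_j)$ satisfy
\[
y_{13}\equiv y_{12}+y_{23}+dy_{12}y_{23}\pmod t.
\]
\end{lemma}

\begin{proof}
Put $a_{ij}=1+dy_{ij}$ and $r_{ij}=(U_{g_j}-a_{ij}U_{g_i})/t$. This is an integral multiple of $r(g_i,g_j)$, so $\ell(r_{ij})=0$. We have
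\[
r_{23}+a_{23}r_{12}-r_{13}=\frac{a_{13}-a_{12}a_{23}}{t}\,U_{g_1}.
\]
This vector lies in $\Lambda(G_0)$, so the coefficient of $U_{g_1}$ is an integer. Applying $\ell$ shows that it is a multiple of $d$, which is the assertion.
\end{proof}

A \emph{chain} is a set of positive integers totally ordered by divisibility, or a subset of $G$ whose orders form such a set. Let $\tau(t)$ be the number of divisors of $t$, and let $\kappa(t)$ be the least number of chains covering them. If a prime $p$ divides $t$, then $\kappa(t)$ is at most the number of divisors of $t$ coprime to $p$, which is at most $\min\{\tau(t)/2,t/p\}$. Hence
\begin{equation}\label{eq_kappa}
\kappa(t)\le\sqrt t\quad\text{and}\quad 3\kappa(t)\le\max\{3,t\}.
\end{equation}
The first part of the next lemma is well known, and the third is a variant of \cite[Theorem 2.4]{PS}.

\begin{lemma}\label{lem_chain}\
\begin{enumerate}
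\item If the denominators in a sum of unit fractions lie in a union of $\alpha$ chains, and the sum is at least $\alpha$, then some subsum equals $1$.
\item Let $\lambda,\mu$ be integral weights with $1/\ord g\in\{\lambda(g),\mu(g)\}$ for all $g\in G_0$. Then every sequence $S$ over $G_0$ with $\lambda(S),\mu(S)\in\Z$ has sum zero.
\item If $\kappa(n)\le d+1$, then every non-half-factorial $d$-CHF set contains a non-half-factorial pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The terms belonging to one of the chains have sum at least $1$. Add them in decreasing order. At each step, both $1$ and the partial sum are multiples of the next term, so the value $1$ is not skipped.

(2) The common kernel of the two characters meets each $\langle g\rangle$ trivially. As $G$ is cyclic, its order is coprime to each $\ord g$. So it is trivial.

(3) If all pairs are half-factorial, then $\ko$ is a $d$-weight by Lemmas \ref{lem_gen} and \ref{lem_pair}. Some atom $A$ has $\ko(A)\ne1$, and so $\ko(A)\ge d+1$. By (1) and (2), $A$ has a zero-sum subsequence of cross number $1$, a contradiction.
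\end{proof}

\section{Polarized sets}\label{sec_pol}

\begin{definition}\label{def_pol}
Let $(x,y)$ be admissible. Let $G_0=G^+\cup G^0\cup G^-$ be a partition in which $G^+$ and $G^-$ are non-empty. Let $\ko^\pm(S)$ be the cross number of the part of $S$ lying in $G^\pm$, and put
\[
\lambda=\ko+dy\,\ko^-,\qquad\mu=\ko+dx\,\ko^+,\qquad\phi=\frac{\mu-\lambda}{d}=x\,\ko^+-y\,\ko^-.
\]
The partition is a \emph{polarization of type $(x,y)$} if $\lambda$ and $\phi$ are integral and $m(x,y)$ divides the order of each element of $G^+\cup G^-$. A polarization is \emph{splittable} if each $B\in\bc(G_0)$ has a factorization of length $\min\{\lambda(B),\mu(B)\}$.
\end{definition}

The last term is borrowed from Erd\H os and Zaks \cite{EZ}, who studied the analogous property for a single sum of unit fractions. The definition is symmetric under exchanging $(G^+,x,\lambda)$ with $(G^-,y,\mu)$.

Consider a polarization, elements $g,h\in G_0$, and $t=\gcd(\ord g,\ord h)$. Evaluating $\lambda$ or $\mu$ at $r(g,h)$ shows that $a(g,h)=1$ if $g,h\in G^+\cup G^0$ or $g,h\in G^-\cup G^0$. In the same way, $a(g,h)=1+dy$ and $a(h,g)=1+dx$ if $g\in G^+$ and $h\in G^-$. Hence $\phi(r(g,h))=0$ if $g$ and $h$ lie in the same part, and otherwise
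\begin{equation}\label{eq_values}
|\phi(r(g,h))|=\begin{cases}
x/t&\text{if the parts are $G^+$ and $G^0$},\\
y/t&\text{if the parts are $G^-$ and $G^0$},\\
(dxy+x+y)/t&\text{if the parts are $G^+$ and $G^-$}.
\end{cases}
\end{equation}
In particular, these quotients are integers.

\begin{proposition}\label{prop_formula}
Let $G_0$ have a splittable polarization of type $(x,y)$. Let $n_+,n_0,n_-$ be the orders of the groups generated by $G^+,G^0,G^-$. Then
\begin{equation}\label{eq_formula}
\min\Delta(G_0)=d\cdot\gcd\Bigl(\frac{x}{\gcd(n_+,n_0)},\frac{y}{\gcd(n_-,n_0)},\frac{dxy+x+y}{\gcd(n_+,n_-)}\Bigr).
\end{equation}
In particular, if $\min\Delta(G_0)=d$, then $d\in E(n)$.
\end{proposition}

\begin{proof}
Let $\delta=\min\Delta(G_0)$, and write the right-hand side of \eqref{eq_formula} as $d\gamma$. We have $\phi(U_g)=x$, $0$ or $-y$ according to the part containing $g$. So Lemma \ref{lem_gen} and \eqref{eq_values} give $\phi(\Lambda(G_0))=\gamma\Z$. Each atom $A$ has $\lambda(A)=1$ or $\mu(A)=1$, and hence $\lambda(A)\equiv1\pmod{d\gamma}$. Thus $d\gamma\mid\delta$.

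Conversely, the length modulo $\delta$ is a homomorphism on $\Lambda(G_0)$. By splittability it is congruent to $\lambda$ on the zero-sum sequences with $\phi\ge0$. These generate $\Lambda(G_0)$, since $\phi(U_g)>0$ for $g\in G^+$. By symmetry it is also congruent to $\mu$. So $\delta$ divides all values of $\mu-\lambda=d\phi$ on $\Lambda(G_0)$, that is, $\delta\mid d\gamma$.

Finally, $\gcd(x,y)\mid n\gamma$, so the last claim follows from Lemma \ref{lem_E}.
\end{proof}

\begin{lemma}\label{lem_split}
Consider a polarization in which each of $G^+$ and $G^-$ is a union of $\alpha$ chains, and each of $G^+\cup G^0$ and $G^-\cup G^0$ is a union of $\beta$ chains. It is splittable in each of the following cases:
\begin{enumerate}
\item $\alpha=\beta=1$;
\item $\alpha+\beta\le d+1$, and $\lambda$ and $\mu$ are $d$-weights.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=kc$ and $y=kb$ with $\gcd(b,c)=1$. Then $m=m(x,y)=b+(1+dy)c$. By symmetry it suffices to write each $B\in\bc(G_0)$ with $\phi(B)\ge0$ as a product of zero-sum sequences with $\lambda=1$; these are necessarily atoms.

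The condition $\phi(B)\ge0$ says that $(m/b)\ko^+(B)\ge(m/c)\ko^-(B)$. Since $m$ divides the orders involved, each side is a sum of unit fractions with denominators in $\alpha$ chains. Suppose $(m/c)\ko^-(B)\ge\alpha$. By Lemma \ref{lem_chain}(1), $B$ has a subsequence $S$ over $G^+\cup G^-$ with $\ko^+(S)=b/m$ and $\ko^-(S)=c/m$. Then $\phi(S)=0$ and $\lambda(S)=\mu(S)=1$, so $S$ has sum zero by Lemma \ref{lem_chain}(2). Removing $S$ does not change $\phi$. We repeat this until $(m/c)\ko^-<\alpha$, and then $(1+dy)\ko^-<\alpha$.

Next, as long as the part of the sequence in $G^+\cup G^0$ has cross number at least $\beta$, we remove from this part a subsequence of cross number $1$. It has sum zero by Lemma \ref{lem_chain}(2), because $\ko=\lambda$ is integral on $G^+\cup G^0$.

What remains is a zero-sum sequence $B'$ with $\lambda(B')<\alpha+\beta$. In case (1), $B'$ is empty or $\lambda(B')=1$. In case (2), each atom $A$ dividing $B'$ has $0<\lambda(A)\le d$, and so $\lambda(A)=1$.
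\end{proof}

The sets in the second part of the next lemma are essentially those of \cite[Proposition 6.3]{PS}.

\begin{lemma}\label{lem_real}
For each admissible pair $(x,y)$ and each generator $e$, the three sets in \eqref{eq_S}, taken as $G^+,G^0,G^-$, form a polarization of type $(x,y)$. If $d\in E(n)$, then $d$ is the minimal distance of a generating subset of $G$ with three elements.
\end{lemma}

\begin{proof}
Since $(1+dx)(1+dy)=1+d(dxy+x+y)$, the element $(1+dy)e_t$ of $G^-$ has order $t$. As $dy<m$, the three sets are disjoint. Let $\chi$ be the character with $\chi(e)=1/n$. On each element of \eqref{eq_S} we have $\lambda\equiv\chi$ and $\phi\equiv x\chi$ modulo $1$. So $\lambda$ and $\phi$ are integral.

If $d\in E(n)$, choose $(x,y)$ such that $k=\gcd(x,y)$ divides $n$, and put $t=\lcm(k,m)$. The subset $\{e,e_k,(1+dy)e_t\}$ of \eqref{eq_S} inherits a polarization, which is splittable by Lemma \ref{lem_split}(1). The first two entries in \eqref{eq_formula} are $x/k$ and $y/k$, so the minimal distance is $d$.
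\end{proof}

\section{Sets containing a non-half-factorial pair}\label{sec_pair}

We consider four conditions on $(n,d)$.
\begin{itemize}
\item[(O1)] The number $n$ is divisible by the numerator of a continued fraction $[c_0,D_1,c_1,\dots,D_s,c_s]$ with positive entries, $s\ge2$, and $d\mid D_i$ for all $i$.
\item[(O2)] There are admissible pairs $(y_{12},y_{21})$, $(y_{13},y_{31})$, $(y_{23},y_{32})$ with $y_{13}\le y_{12}$ such that
\[
F=Q(y_{12},y_{21})\Bigl(\frac{y_{13}}{y_{12}}+\frac{y_{23}}{y_{21}}-1\Bigr)
\]
is a non-zero multiple of $m(y_{23},y_{32})$.
\item[(O3)] There are distinct admissible pairs $(x,y)$ and $(x',y')$ with $x\equiv x'$ and $y\equiv y'$ modulo $\gcd(m(x,y),m(x',y'))$.
\item[(O4)] There are an admissible pair $(x,y)$ and $t,j,w\in\N$ with $m(x,y)\mid t$, $tw\mid n$, $w\mid y+jt$ and $w>dj$.
\end{itemize}
The following result needs no relation between the sizes of $n$ and $d$.

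\begin{proposition}\label{prop_structure}
Let $d\ge2$, and suppose that none of \textup{(O1)--(O4)} holds. Then every $d$-CHF set $G_0$ containing a non-half-factorial pair has a polarization for which $\lambda$ and $\mu$ are $d$-weights.
\end{proposition}

\begin{proof}
Define a graph on $G_0$ by writing $g\sim h$ if $\{g,h\}$ is not half-factorial. Since (O1) fails, Theorem \ref{thm_cf} shows that Lemma \ref{lem_pair}(3) applies to every edge. So if $g\sim h$, then $m(\eta(h,g),\eta(g,h))$ divides $\ord g$ and $\ord h$.

\smallskip
\emph{Step 1: there is no triangle.}
Suppose $g_1,g_2,g_3$ form a triangle. Put
\[
y_{ij}=\eta(g_i,g_j),\quad m_{ij}=m(y_{ij},y_{ji}),\quad Q_{ij}=Q(y_{ij},y_{ji}),\quad v_{ij}=Q_{ij}/y_{ij}.
\]
For $\{i,j,k\}=\{1,2,3\}$ let $F_{ij}=F_{ji}=v_{ij}y_{ik}+v_{ji}y_{jk}-Q_{ij}$. If $F_{ij}=0$, then $y_{ik}<y_{ij}$. Hence $F_{ij}$ and $F_{ik}$ cannot both vanish. So we can number the vertices in such a way that $F_{12}$ and $F_{13}$ are non-zero and $y_{13}\le y_{12}$.

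The number $t=\gcd(m_{12},m_{23})$ divides all three orders. By Lemma \ref{lem_cocycle} it divides
\[
T=(1+dy_{12})y_{23}+y_{12}-y_{13}.
\]
Now $m_{23}$ divides $(n/m_{12})t$, and $n/m_{12}$ divides $v_{12}$. Therefore $m_{23}\mid v_{12}T$. By \eqref{eq_Q} we have $(1+dy_{12})v_{12}=n-v_{21}$, so $v_{12}T=ny_{23}-F_{12}$. Thus $m_{23}\mid F_{12}$, and (O2) holds, a contradiction.

\smallskip
\emph{Step 2: the partition.}
By Lemma \ref{lem_cocycle}, if $g_1\not\sim g_2$ and $h_1\not\sim h_2$, then
\begin{equation}\label{eq_transport}
\eta(g_1,h_1)\equiv\eta(g_2,h_2)
\end{equation}
modulo each common divisor of the four orders. Fix an edge $g_+\sim g_-$, and put $x=\eta(g_-,g_+)$, $y=\eta(g_+,g_-)$ and $m=m(x,y)$. Let $G^+$ be the set of neighbours of $g_-$, let $G^-$ be the set of neighbours of $g_+$, and let $G^0$ be the rest. By Step 1 this is a partition.

Let $g\sim h$ be any edge. No element is adjacent to both ends of an edge. Applying this to both edges, we can name $g$ and $h$ so that $g\not\sim g_+$ and $h\not\sim g_-$. Since (O3) fails, \eqref{eq_transport} gives $(\eta(h,g),\eta(g,h))=(x,y)$. In particular, $m$ divides $\ord g$ and $\ord h$. Then $\eta(g,g_-)\equiv\eta(g_+,h)\equiv y\not\equiv0\pmod m$, so $g\in G^+$ and $h\in G^-$.

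It follows that $m$ divides the order of each element of $G^+\cup G^-$. For arbitrary $g\in G^+$ and $h\in G^-$, Step 1 and \eqref{eq_transport} now give $\eta(g,h)\equiv y\not\equiv0\pmod m$. So the edges are exactly the pairs with $g\in G^+$ and $h\in G^-$, and they all satisfy $\eta(g,h)=y$ and $\eta(h,g)=x$.

\smallskip
\emph{Step 3: the weights.}
We show that $\lambda$ is a $d$-weight. Then so is $\mu$, by symmetry, and hence $\phi=(\mu-\lambda)/d$ is integral.

By Lemma \ref{lem_gen} it suffices to check subsets with at most two elements. On those in $G^+\cup G^0$ each atom has $\lambda=1$. On those in $G^-$ each atom has $\lambda=1+dy$. The edges are covered by Lemma \ref{lem_pair}(1). It remains to treat $\{h,z\}$ with $h\in G^-$ and $z\in G^0$.

Put $g=g_+$ and $G_1=\{g,h,z\}$. Define a weight $\lambda'$ on $G_1$ by letting $\lambda'=\ko$ on $\{g,z\}$ and taking $\lambda'(h)$ minimal such that $\lambda'(A)\ge1$ for all atoms $A$ over $G_1$. This is possible because the atoms over $\{g,z\}$ have cross number $1$. Some atom $U$ containing $h$ has $\lambda'(U)=1$.

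Every factorization of $W=UU_gU_z$ has length between $2$ and $\lambda'(W)=3$. As $d\ge2$, the length is $3$. So every atom dividing $W$ has $\lambda'=1$. The vectors $U,U_g,U_z$ form a basis of $\Q^{G_1}$. Taking fractional parts of coordinates shows that each element of $\Lambda(G_1)$ is congruent modulo these vectors to a zero-sum subsequence of $W$. Hence $\Lambda(G_1)$ is generated by atoms with $\lambda'=1$. Therefore $\lambda'$ is integral and congruent to $\ell$, so it is a $d$-weight.

Evaluating at $U_h$ gives $\lambda'(h)=(1+dy')/\ord h$ with $y'\in\N_0$. Let $t=\gcd(\ord g,\ord h)$ and $t'=\gcd(\ord z,\ord h)$. Since $\ell$ vanishes at $r(g,h)$ and $r(z,h)$, evaluating $\lambda'$ there gives $t\mid y'-y$ and $t'\mid y'$. As $y<m\le t$, we have $y'=y+jt$ with $j\ge0$.

The group $\langle h\rangle\cap\langle g,z\rangle$ has order $\lcm(t,t')=tw$, where $w\mid t'$. So $h$ occurs at least $\ord h/(tw)$ times in $U$, and $\lambda'(U)=1$ yields $1+dy'\le tw$. Thus $w>dj$. Since (O4) fails, $j=0$. Hence $\lambda'=\lambda$ on $G_1$, which completes the proof.
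\end{proof}

We call $(n,d)$ \emph{exceptional} if $n>(d+1)^2$ and some admissible pair has an entry equal to $1$. In that case $d\in E(n)$, by Lemma \ref{lem_E}.

\begin{proposition}\label{prop_range}
Let $d\ge2$ and $n<(d+1)(d+3)$, and suppose that $(n,d)$ is not exceptional. Then every non-half-factorial $d$-CHF subset of $G$ has a splittable polarization.
\end{proposition}

\begin{proof}
We first note that
\begin{equation}\label{eq_small}
n<(d+1)\,m(x,y)\quad\text{for every admissible pair }(x,y).
\end{equation}
Indeed, otherwise $m(x,y)=d+2$. Then $(x,y)=(1,1)$ and $n\ge(d+1)(d+2)$, so $(n,d)$ is exceptional.

Next we exclude the four conditions. A numerator as in (O1) is at least that of $[1,d,1,d,1]$, which is $(d+1)(d+3)$. So (O1) fails. Condition (O4) contradicts \eqref{eq_small}.

Suppose (O3) holds, say with $x>x'$. Let $m=m(x,y)$, $m'=m(x',y')$ and $t=\gcd(m,m')$. Then $t<x$ and $m>dx$, so $m/t\ge d+1$. Thus $n\ge mm'/t\ge(d+1)m'$, contrary to \eqref{eq_small}.

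Suppose (O2) holds, and put $Q=Q(y_{12},y_{21})$ and $m=m(y_{23},y_{32})$. If $F>0$, then $dy_{23}<m\le F\le(Q/y_{21})y_{23}$. So $Q/y_{21}\ge d+1$, and \eqref{eq_Q} gives
\[
n>(1+dy_{21})(d+1).
\]
As $d\ge2$, this forces $y_{21}=1$, and $(n,d)$ is exceptional. If $F<0$, then $2-Q\le F\le-m$. So $Q\ge m+2\ge d+4$ and $n\ge dQ+2\ge d^2+4d+2$. Equality must hold throughout. Then $m=d+2$ divides $n=(d+2)^2-2$, which is absurd.

Now let $G_0$ be non-half-factorial and $d$-CHF. By \eqref{eq_kappa} we have $\kappa(n)\le\sqrt n<d+2$. Lemma \ref{lem_chain}(3) and Proposition \ref{prop_structure} provide a polarization, of type $(x,y)$ say, for which $\lambda$ and $\mu$ are $d$-weights.

Put $m=m(x,y)$ and $t=(n/m)\gcd(m,x)$. The orders occurring in $G^+\cup G^-$ are $m$ times divisors of $t$. For $z\in G^0$ we have $\gcd(m,\ord z)\mid x$ by \eqref{eq_values}, and $\ord z/\gcd(m,\ord z)$ divides $n/m$. Hence $\ord z\mid t$. So each of $G^+,G^0,G^-$ is a union of $\kappa(t)$ chains.

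The integer $n/t$ is at least $m/x>d$. Thus $n\ge(d+1)t$ and $t\le d+2$. If $t=d+2$, then $(1,1)$ is admissible and violates \eqref{eq_small}. So $t\le d+1$, and $3\kappa(t)\le d+1$ by \eqref{eq_kappa}. Lemma \ref{lem_split}(2) applies with $\alpha=\kappa(t)$ and $\beta=2\kappa(t)$.
\end{proof}

\section{Main results}\label{sec_main}

\begin{proof}[Proof of Theorem \ref{thm_direct}]
Lemma \ref{lem_real} gives $E(n)\subset\Delta^\ast(G)$. Conversely, let $d\in\Delta^\ast(G)$ with $d>\sqrt{n+1}-2$, that is, $n<(d+1)(d+3)$. If $d\ge2$, then either $(n,d)$ is exceptional, or Propositions \ref{prop_range} and \ref{prop_formula} apply. In both cases $d\in E(n)$.

If $d=1$, then $3\le n\le7$, since groups of order at most $2$ are half-factorial. For $n=3,4,5,6,7$, respectively, the pairs $(1,1)$, $(2,2)$, $(1,2)$, $(1,1)$, $(1,3)$ satisfy the condition of Lemma \ref{lem_E}.

It remains to prove optimality. Let $d\ge4$ be even and $n=(d+1)(d+3)$. As $n$ is the numerator of $[1,d,1,d,1]$, Theorem \ref{thm_cf} gives $d\in\Delta^\ast(G)$. Suppose $n=dQ+u+v$ with $Q,u,v$ as in \eqref{eq_E}. From $2\le u+v\le2Q$ we get $d+2\le Q\le d+4$.
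\begin{itemize}
\item If $Q=d+2$, then $u+v=2Q-1$. So $Q-1$ divides $Q$, which is false.
\item If $Q=d+3$, then $u+v=Q$. So $u=v=Q/2$, but $Q$ is odd.
\item If $Q=d+4$, then $\{u,v\}=\{1,2\}$. So $Q\mid6$, but $Q\ge8$.
\end{itemize}
Hence $d\notin E(n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_inverse}]
Since $n\le(d+1)^2$, the pair $(n,d)$ is not exceptional. So (1) follows from Propositions \ref{prop_range} and \ref{prop_formula}.

Let $n$ be a prime power. Then every subset of $G$ is a chain. By Lemma \ref{lem_real}, Lemma \ref{lem_split}(1) and Proposition \ref{prop_formula}, the set \eqref{eq_S} is $d$-CHF, and so are its subsets.

Conversely, let $G_0$ have a polarization of type $(x,y)$, and put $m=m(x,y)$. As $x<m$, formula \eqref{eq_values} shows that the orders in $G^0$ are proper divisors of $m$. It then shows that they divide both $x$ and $y$. By symmetry we may therefore assume that an element $g\in G_0$ of maximal order lies in $G^+$. This element generates $\langle G_0\rangle$.

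Choose a generator $e$ of $G$ with $g=e_{\ord g}$, and let $\chi$ be the character with $\chi(e)=1/n$. The character induced by $\lambda$ agrees with $\chi$ at $g$, and hence on $G_0$. Since $\chi$ is injective, an element of $G^+\cup G^0$ of order $t$ equals $e_t$, and an element of $G^-$ of order $t$ equals $(1+dy)e_t$. In the latter case $t\mid dxy+x+y$ by \eqref{eq_values}. This proves (2).

Finally, let $a=d+1$, $n=a^2+1$ and $G_0=\{e,ae,a^2e\}$, with $e$ a generator. As $a^2e=-e$, each atom involves at most two elements of $G_0$. Consider the weight $a^ie\mapsto a^i/n$ for $i=0,1,2$. Since $n/a=[a,d,1]$, it is a $d$-weight on $\{e,ae\}$. On $\{ae,a^2e\}$ it is $a$ times a $d$-weight. On the atoms over $\{e,-e\}$ it takes the values $1$ and $a^2$. So $G_0$ is $d$-CHF, and it is not half-factorial.

However, $G_0$ has no polarization. Two of its three elements would lie in $G^+\cup G^0$ or in $G^-$, whereas $a(g,h)\ne1$ for distinct generators $g$ and $h$.
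\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_aa}]
By dyadic summation it suffices to treat $X/2<n\le X$ with $X$ large. Put $Y=(X/2)^{1/3+\varepsilon}$. We use repeatedly that a non-zero integer of size $X^{O(1)}$ has $X^{o(1)}$ divisors.

For $d\ge Y$ we have $2\kappa(n)\le d+1$. By Lemmas \ref{lem_chain}(3) and \ref{lem_split}(2) and Propositions \ref{prop_structure} and \ref{prop_formula}, any such $d$ in $\Delta^\ast(G)\setminus E(n)$ satisfies one of (O1)--(O4). We count the $n$ for which one of these conditions holds with some $d\ge Y$.

In (O1) the numerator is at least the product of the entries. As $Y^3>X$, we have $s=2$. So the number of such $n$ is at most
\[
X\sum_{d\ge Y}d^{-2}(1+\log X)^5\le X^{1+o(1)}/Y.
\]

In (O4), write $x=kc$ and $y=kb$ with $\gcd(b,c)=1$, and $t=q\,m(x,y)$. Given $d,k,b,c,q,j\le X$, there are $X^{o(1)}$ choices for $w$. Each gives at most $X/(tw)\le X/(d^2kbcqj)$ values of $n$. The total is again at most $X^{1+o(1)}/Y$.

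Before treating (O2) and (O3), we discard the $n$ for which some $d\ge Y$ has two admissible pairs with different values $Q\ne Q'$. By \eqref{eq_Q} we then have
\[
n=dQ+u+v=dQ'+u'+v',\qquad u,v\mid Q,\quad u',v'\mid Q'.
\]
Here $Q,Q'\le X/Y$, and so $|Q-Q'|\le2X/Y^2$. The numbers $Q,Q',u,v,u',v'$ determine $d$ and $n$. Hence we discard at most $X^{2+o(1)}/Y^3=X^{1-3\varepsilon+o(1)}$ integers.

For the remaining $(n,d)$, all admissible pairs have the same value $Q\le X/Y$, and their entries divide $Q$. So there are at most $X^{1+o(1)}/Y$ choices for $Q$ and the pairs occurring in (O2) or (O3). Each choice leaves $X^{o(1)}$ values of $n$, as follows.
\begin{itemize}
\item In (O2), the non-zero integer $F$ is determined. Its divisor $m(y_{23},y_{32})$ determines $d$, and then \eqref{eq_Q} determines $n$.
\item In (O3), both $n/m(x,y)$ and $n/m(x',y')$ divide $Q$. So $n$ divides $Q(x-x')$ and $Q(y-y')$, one of which is non-zero.
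\end{itemize}
Altogether we have counted $O_\varepsilon(X^{1-2\varepsilon})$ integers.
\end{proof}

\section{Applications to congruence half-factorial Krull monoids}\label{sec_app}

Let $H$ be a Krull monoid with class group $G$, and let $G_0$ be the set of classes containing prime divisors. Then $H$ and $\bc(G_0)$ have the same sets of lengths \cite[Theorem 3.4.10]{GHK}. Every generating subset of $G$ occurs as such a set $G_0$ \cite[Theorem 2.5.4]{GHK}. So Theorem \ref{thm_inverse} describes the distribution of prime divisors in $d$-congruence half-factorial Krull monoids. We record two further consequences. The second was obtained in \cite[Theorem 2.2]{PS} for $d\ge(2n^2)^{1/3}$.

\begin{corollary}
Let $n,d\in\N$.
\begin{enumerate}
\item Let $d>\sqrt{n+1}-2$. There is a Krull monoid with cyclic class group of order $n$ and minimal distance $d$ if and only if $d$ belongs to the set \eqref{eq_E}. It can then be chosen with prime divisors in only three classes.
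\item Let $n$ be prime and $d\ge\max\{2,\sqrt n-1\}$. A non-half-factorial Krull monoid with class group of order $n$ is $d$-congruence half-factorial if and only if its non-zero classes containing prime divisors are $e$ and $(1+dy)e$, for some class $e\ne0$ and some $x,y\in\N$ with $dxy+x+y=n\gcd(x,y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows from Theorem \ref{thm_direct} and Lemma \ref{lem_real}. For the second, apply Theorem \ref{thm_inverse}(2). If $n$ is prime, then $m=n$, and the set \eqref{eq_S} is $\{e,0,(1+dy)e\}$.
\end{proof}

\end{document}
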